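\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\NE}{\mathrm{NE}}
\newcommand{\NW}{\mathrm{NW}}
\newcommand{\SE}{\mathrm{SE}}
\newcommand{\SW}{\mathrm{SW}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Ising Interfaces with a Free Boundary Arc: a Simple Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hongler and Kyt\"ol\"a proved that the interface of the critical planar Ising
model with plus, minus and free boundary arcs converges to dipolar SLE$(3)$, and
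Izyurov later shortened the proof. We give a simpler one. We multiply the
martingale observable by the corresponding observable without a minus arc. The
primitive of this product has no pole at the tip of the curve, and the
Cauchy--Schwarz inequality identifies its limit as a difference of two harmonic
measures. No Riemann boundary value problem has to be solved, and no regularity
theory for s-holomorphic functions is used.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Ising interfaces and conformal invariance}

At its critical temperature, the planar Ising model has spin clusters of all
sizes, separated by random fractal curves. Schramm's SLE processes \cite{Sch}
describe such curves in the scaling limit. To prove this for a given interface,
one looks for a martingale of the discrete curve whose limit can be computed. For
the Ising model these martingales are the fermionic observables of Smirnov
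\cite{Smi} and of Chelkak and Smirnov \cite{CS}. They show that the interface
between a plus arc and a minus arc converges to chordal SLE$(3)$ \cite{CDHKS}.

Bauer, Bernard and Houdayer \cite{BBH} predicted that adding a third, free, arc
changes the limit to dipolar SLE$(3)$. Hongler and Kyt\"ol\"a \cite{HK} proved
this. Their martingale lives on the boundary, and they compute its limit by
averaging dual spin correlations over SLE$(16/3)$ curves. Izyurov \cite{Izy}
extended the martingale to a discrete holomorphic function in the bulk, to which
the methods of \cite{CS} apply. His proof is the simplest earlier one that we
know, and the closest to ours.

The difficulty that remains in \cite{Izy} is the pole of the observable. It sits
at the tip of the curve, where the boundary is rough, and its strength is not
known in advance. In this paper we compute the limit of the same observable
without studying the pole at all. The computation is self-contained, apart from
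textbook facts on random walks and conformal maps. The precompactness of the
curves rests, as usual, on two published results, stated in
Appendix~\ref{app:tight}:
\begin{itemize}
\item the criterion of Kemppainen and Smirnov \cite{KS};
\item the crossing bounds of Duminil-Copin, Hongler and Nolin \cite{DHN}.
\end{itemize}
We use no result of \cite{HK} or \cite{Izy}, and no earlier convergence theorem
for Ising observables or interfaces.

\section{Main result}

\subsection{Statement of the main theorem}

The following is Theorem 1 of \cite{HK}. Its terms are defined in the next
subsections.

\begin{thm}\label{thm:main}
Let $(D_\delta,r_\delta,\ell_\delta,b_\delta)$ be discrete domains approximating
$(D,r,\ell,b)$ as $\delta\to0$. Let $\gamma_\delta$ be the interface from
$b_\delta$ in the critical Ising model on $D_\delta$ that is free on
$[r_\delta,\ell_\delta]$, $-$ on $[\ell_\delta,b_\delta]$ and $+$ on
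$[b_\delta,r_\delta]$. Let $\gamma$ be dipolar SLE$(3)$ in $(D,r,\ell,b)$.

For every $0<\epsilon<\dist(b,[r,\ell])$, the initial segment
$\gamma_\delta^\epsilon$ converges in law to $\gamma^\epsilon$ for the metric
$\mathrm d_\infty$. The convergence is locally uniform in the domain.
\end{thm}

Letting $\epsilon\to0$ afterwards gives the whole curve $\gamma$.

\subsection{Graph and domain}

A \emph{discrete domain} $\Omega$ is the interior of a simple closed path in
$\delta\mathbb Z^2$. Its vertices, edges and \emph{inner faces} are those
contained in $\overline\Omega$. We mark three boundary vertices $r,\ell,x$ in
counterclockwise order, and write $[r,\ell]$ for the counterclockwise arc from
$r$ to $\ell$. The edges of $[r,\ell]$ are \emph{free} and the other boundary
edges are \emph{fixed}. Each boundary edge gets an \emph{outer face} of its own.

The letters $c,C$ denote positive constants independent of $\delta$.

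\subsection{Ising model}

Put the spin $-1$ on the outer faces of $[\ell,x]$ and $+1$ on those of $[x,r]$.
For a non-free edge $e$, let $\varepsilon_e$ be the product of the two spins that
it separates. A configuration $\sigma$ of spins $\pm1$ on the inner faces has
probability proportional to $\exp(\beta\sum_e\varepsilon_e)$, where
$\beta=\frac12\log(1+\sqrt2)$. We write $\E$ for the expectation. We write $\E^+$
for the expectation when the spins along $[\ell,x]$ are $+1$ as well.

\subsection{Interface}

The interface starts at the vertex between the two fixed arcs and keeps $-$ spins
on its left and $+$ spins on its right. At each vertex it \emph{inspects} the
surrounding faces in clockwise order, beginning after the $-$ face on its left,
until it finds a $+$ spin. It leaves along the edge just before that face. This
is the left-most interface considered in \cite{HK}. The \emph{initial segment}
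$\gamma^\epsilon$ of a discrete or continuous curve $\gamma$ is obtained by
stopping it when its distance to the free arc reaches $\epsilon$.

\subsection{Dipolar SLE}

In the strip $\mathbb S=\{0<\im w<\pi\}$, dipolar SLE$(3)$ is the trace of the
Loewner chain
\begin{equation}\label{eq:strip}
\partial_s\tilde g_s(w)=\coth\frac{\tilde g_s(w)-\xi_s}{2},\qquad \tilde g_0(w)=w,
\end{equation}
where $\xi/\sqrt3$ is a standard Brownian motion. It is a simple curve from $0$
to the upper side, it meets $\partial\mathbb S$ only at its ends, and near $0$ it
is absolutely continuous with respect to chordal SLE$(3)$ \cite{BBH,Law,SW}. For
a marked domain $(\Omega,r,\ell,x)$, the \emph{strip map} is the conformal map
$\psi:\Omega\to\mathbb S$ that sends $x,r,\ell$ to $0,+\infty,-\infty$. Dipolar
SLE$(3)$ in $\Omega$ is the image of the trace under $\psi^{-1}$.

\subsection{Convergence and uniformity}

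Let $\mathrm d_\infty$ be the uniform distance between curves modulo increasing
reparametrization. The domain $D$ is bounded and simply connected, its boundary
is a closed curve, not necessarily simple, and $r,\ell,b$ are distinct prime
ends. The domains $D_\delta$ \emph{approximate} $D$ if their three boundary arcs
converge to those of $D$ for $\mathrm d_\infty$.

Local uniformity means the following. Given $\eta>0$, if the mesh is small enough
and the arcs are close enough to those of $D$, then there is a coupling with
$\mathbb P\{\mathrm d_\infty(\gamma_\delta^\epsilon,\gamma^\epsilon)>\eta\}\le\eta$.
This follows from convergence along every approximating sequence, which is what
we prove.

For slit domains we need a weaker notion. Marked domains $\Omega_\delta$ converge
to $\Omega$ \emph{in the Carath\'eodory sense} if they are uniformly bounded and
their strip maps satisfy $\psi_\delta^{-1}\to\psi^{-1}$ locally uniformly. In that
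case, let $\phi_\delta$ be $\psi_\delta$ followed by a fixed conformal map of
$\mathbb S$ onto the unit disc. Beurling's estimate \cite[Section 3.8]{Law} gives
\begin{equation}\label{eq:beurling}
\diam\phi_\delta(L)\le C\sqrt{\diam L}\qquad\text{for every path $L$ in }\Omega_\delta .
\end{equation}

\subsection{Features of the proof}

Let $F$ be the limit of the observable, and $F_+$ the limit of the same
observable under $\E^+$. In the strip, up to a common constant,
\[
F(w)=\coth(w/2),\qquad F_+(w)=1 .
\]
The argument of \cite{Izy} studies $\im\int F^2$, which is unbounded near the
tip. It needs a blow-up argument and three results of \cite{CS}: a Harnack
principle (Proposition 3.11 there), a regularity theorem (Theorem 3.12), and the
persistence of the sign of a normal derivative in the limit (Remark 6.3). It then
fixes the strength of the pole by eliminating all values but one.

We study $\im\int FF_+$ instead. This function is bounded, and it is constant on
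each of the three arcs. Two short steps replace all of the above.
\begin{itemize}
\item The maximum principle, applied to all linear combinations of the two
discrete observables, says that a certain quadratic form is nonnegative. Its
discriminant then identifies $\im\int FF_+$.
\item The one a priori bound that we need is Green's formula: the mass of a
Laplacian is at most an electric current through the free arc.
\end{itemize}

The discrete algebra is known, and we reprove it only for completeness. Disorder
variables are due to Kadanoff and Ceva \cite{KC}; see \cite{CCK} for their link
with fermionic observables. The primitive of the square, its sub- and
superharmonicity, the treatment of $F_+$, and the use of Green's function to get
$L^2$ bounds come from \cite{Smi}. The boundary conductance $2(\sqrt2-1)$ comes
from \cite{CS}. The boundary values in the presence of a free arc are in
\cite{Izy}, where the single combination $F-F_+$ is also used, to rule out a
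vanishing pole. Primitives of products appear in \cite{CHI}, and a related
comparison principle in \cite{Che}. The passage from the observable to the curve
follows \cite{LSW,CDHKS,KS}.

\subsection{Structure of the paper}

\begin{itemize}
\item Section~\ref{sec:main} reduces Theorem~\ref{thm:main} to a key theorem, the
convergence of the observable (Theorem~\ref{thm:key}).
\item Section~\ref{sec:key} derives the key theorem from three propositions,
which are proven in Sections~\ref{sec:algebra} and~\ref{sec:apriori}.
\item The appendices contain the routine facts on conformal maps, harmonic
measure, precompactness and hitting times.
\end{itemize}

\section{Proof of the main result}\label{sec:main}

\subsection{Precompactness}\label{sub:tight}

Fix $\epsilon$ as in Theorem~\ref{thm:main}. The criterion of \cite{KS} concerns
simple curves with a target, so we complete the interface. In a \emph{first
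stage} we run it until it is within $\epsilon/2$ of the free arc. In a
\emph{second stage} we change the free arc to $-$, resample the uninspected spins
accordingly, and continue to $r_\delta$.

Next we thicken $D_\delta$ by $\delta/5$, push the path by $\delta/10$ to its
left, and join its ends to the new boundary. The result is a simple curve, still
called $\gamma_\delta$, and these changes do not affect the limit of
$\gamma^\epsilon_\delta$. Its $n$-th \emph{step} ends at the middle of its $n$-th
edge. We write $U_n$ for the thickened domain slit by the first $n$ steps, with
the tip as third marked point.

Let $\varphi_\delta:\mathbb H\to U_0$ and $\varphi:\mathbb H\to D$ be the
conformal maps sending $0,\infty,-1$ to the marked points $b,r,\ell$ of each
domain. By Lemma~\ref{lem:rado}, $\varphi_\delta\to\varphi$ uniformly. The next
statement is proven in Appendix~\ref{app:tight}.

\begin{prop}\label{prop:tight}
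Parametrize $\varphi_\delta^{-1}(\gamma_\delta)$ by half-plane capacity. Every
sequence $\delta\to0$ has a subsequence along which these curves and their
driving functions converge jointly in law, locally uniformly in time, to a curve
and its driving function.
\end{prop}

\subsection{Martingale observable}

Let $(\Omega,r,\ell,x)$ be a discrete domain. A \emph{line} for a vertex $v$ is
the set $\Gamma$ of edges used an odd number of times by a lattice path from the
free arc to $v$. Put
\[
\mu_\Gamma=\prod_e e^{-2\beta\varepsilon_e}=\prod_e(\sqrt2-\varepsilon_e),
\]
where the products run over the non-free edges of $\Gamma$. Multiplying the
Boltzmann weight by $\mu_\Gamma$ reverses the couplings along $\Gamma$.

Write $\oplus$ for symmetric difference. If $S$ is a set of inner faces, flipping
the spins of $S$ gives
\begin{equation}\label{eq:flip}
\E[\sigma_u\mu_{\Gamma\oplus\partial S}]=(-1)^{\mathbf 1\{u\in S\}}\,\E[\sigma_u\mu_\Gamma],
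\end{equation}
and likewise for $\E^+$. Any two lines for $v$ differ by such a boundary
$\partial S$ and by free edges.

\begin{defn}\label{def:obs}
Let $v$ be an interior vertex, with surrounding faces $\NE,\NW,\SW,\SE$. Let
$\Gamma$ be a line for $v$ whose only edge at $v$ is the one below $v$. The
\emph{observable} is
\[
\Phi_\Omega(v)=\E[(\sigma_{\NE}-i\sigma_{\SW})\,\mu_\Gamma].
\]
\end{defn}

Another such line flips all four faces or none of them. So $\Phi_\Omega(v)$
depends on $\Gamma$ only through its sign. Here is the key theorem.

\begin{thm}\label{thm:key}
If discrete domains $\Omega_\delta$ converge in the Carath\'eodory sense to a
domain $\Omega$ with strip map $\psi$, then, locally uniformly in $\Omega$,
\[
\frac1\delta\,\Phi_{\Omega_\delta}^2\longrightarrow
\frac{i-1}{\pi}\,\psi'\coth^2\frac\psi2 .
\]
\end{thm}

The observable is the expectation of a fixed random variable, so its martingale
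property will only require the Markov property. During the first stage, let
$\Omega_n$ be the edge-connected component of uninspected faces of $D_\delta$
that lies along the free arc.

\begin{lem}\label{lem:markov}
The set $\Omega_n$ is a discrete domain. Given the first $n$ steps, its spins
have the law $\E$ in $(\Omega_n,r_\delta,\ell_\delta,x_n)$, for some vertex $x_n$.
\end{lem}

\begin{proof}
Each inspected face shares an edge with an earlier one or with
$\partial D_\delta$. So $\Omega_n$ and its complement are both edge-connected,
and $\partial\Omega_n$ is a simple path. The inspected $-$ faces are linked to
$[\ell_\delta,b_\delta]$ along the left of the curve, and the inspected $+$ faces
are linked to $[b_\delta,r_\delta]$ along its right. These links avoid $\Omega_n$
and do not cross. Hence, on $\partial\Omega_n$ from $\ell_\delta$ to $r_\delta$,
all $-$ edges precede all $+$ edges. Finally, prescribing $n$ steps is the same
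as prescribing the spins that they inspect.
\end{proof}

\subsection{Identification of the scaling limit}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take a subsequence as in Proposition~\ref{prop:tight}, coupled so that it
converges almost surely. Let $\gamma$ now denote the limit curve in $D$, and
$\tau(\eta)$ the time at which its distance to $[r,\ell]$ reaches $\eta$. The
function $\tau(\cdot)$ is monotone, so we can fix
$\epsilon'\in(\epsilon/2,\epsilon)$ at which it is almost surely continuous. The
corresponding discrete times $\tau_\delta$ then converge to
$\tau=\tau(\epsilon')$. We stop all processes at these times.

For the limit curve, let $g_t$ be the half-plane Loewner maps and $W_t$ the
driving function, so that $\partial_tg_t=2/(g_t-W_t)$. Put $V_t=g_t(-1)$,
$Y_t=W_t-V_t$ and
\[
f_t(z)=\left(\frac{z\,g_t'(z)}{g_t(z)-V_t}\right)^{1/2}
\left(1+\frac{2Y_t}{g_t(z)-W_t}\right).
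\]
A superscript $\delta$ denotes the same quantities for $\gamma_\delta$. In
$\mathbb H$, the stopped curves avoid a fixed neighborhood of $[-\infty,-1]$ in
the sphere. Thus $t$, $W_t$, $V_t$, $1/Y_t$ and $g_t(z)-z$ are bounded by
deterministic constants, and so are their discrete versions. For large $|z|$, the
principal square root gives $|f_t-1|\le\frac12$ and $|f_t^\delta-1|\le\frac12$.

\smallskip
\emph{Step 1: $f_t(z)$ is a martingale.} Fix a large $z\in\mathbb H$ and a vertex
$v$ nearest to $\varphi_\delta(z)$. Choose the line $\Gamma$ of
Definition~\ref{def:obs} along the image under $\varphi_\delta$ of the circular
arc from $-|z|$ to $z$. By \eqref{eq:beurling}, for small $\delta$ the inner
faces touching $\Gamma$ are not inspected before we stop. By
Lemma~\ref{lem:markov},
\[
M_n=\E[(\sigma_{\NE}-i\sigma_{\SW})\mu_\Gamma\mid\text{first $n$ steps}]
=\Phi_{\Omega_n}(v).
\]

Let $t_n$ be the time of step $n$. The strip map of $U_n$ is
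\[
\log\frac{g^\delta_{t_n}-V^\delta_{t_n}}{Y^\delta_{t_n}}\circ\varphi_\delta^{-1}.
\]
By the bounds above, every sequence of such domains with $\delta\to0$ has a
Carath\'eodory convergent subsequence. By Lemma~\ref{lem:stable}, the domains
$\Omega_n$ have the same limit. Theorem~\ref{thm:key} therefore gives, uniformly
in $n$ and in the curve,
\[
\frac{M_n}{c_z\sqrt\delta}=\varsigma_n f^\delta_{t_n}(z)+o(1),
\qquad c_z^2=\frac{i-1}{\pi z\varphi'(z)},\qquad\varsigma_n\in\{\pm1\}.
\]

Lemma~\ref{lem:stable} also shows that $f^\delta_t(z)$ varies by $o(1)$ during one
step. Since $M$ is a martingale, the conditional mean of $\varsigma_{n+1}$ is
$\varsigma_n+o(1)$. A step inspects at most three spins, so each possible step
has conditional probability at least $c$. Hence $\varsigma_{n+1}=\varsigma_n$ for
small $\delta$, and the sign is a deterministic constant.

Now evaluate $M$ at the first $n$ with $t_n\ge t\wedge\tau_\delta$ and let
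$\delta\to0$. By bounded convergence, $f_{t\wedge\tau}(z)$ is a martingale for the
filtration generated by $(t\wedge\tau,W_{t\wedge\tau})$.

\smallskip
\emph{Step 2: the driving function.} Put $N=W-\frac34V$. From
$g_t(z)=z+2t/z+O(z^{-2})$ we get
\[
f_t(z)=1+\frac{2N_t}{z}+\frac{2N_t^2+2N_tV_t-\frac14V_t^2-2t}{z^2}+O(z^{-3}),
\]
with a deterministic bound on the error. So both coefficients are martingales.
Since $\mathrm dV=-2\,\mathrm dt/Y$ and $2N-\frac12V=2Y$, the drift of the second
one is $2\,\mathrm d\langle N\rangle-6\,\mathrm dt$. Thus
$\mathrm d\langle N\rangle=3\,\mathrm dt$.

To pass to the strip, set
\[
s=\int_0^t\frac{\mathrm dt'}{Y_{t'}^2},\qquad \xi_s=s+\log Y_t,\qquad
\tilde g_s(w)=s+\log\bigl(g_t(e^w-1)-V_t\bigr).
\]
Differentiation gives $\partial_s\tilde g_s=1+2Y_t/(g_t-W_t)$, which is equation
\eqref{eq:strip}. As $\mathrm dY=\mathrm dN+\mathrm dt/(2Y)$, It\^o's formula
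gives $\mathrm d\xi=\mathrm dN/Y$. So $\xi$ is a continuous martingale with
$\xi_0=0$ and $\mathrm d\langle\xi\rangle=3\,\mathrm ds$. By L\'evy's theorem,
$\gamma$ is a dipolar SLE$(3)$ up to time $\tau(\epsilon')$.

By Lemma~\ref{lem:entry}, $\tau(\cdot)$ is then almost surely continuous at
$\epsilon$ too. Hence $\gamma_\delta^\epsilon\to\gamma^\epsilon$ along the
subsequence. The limit law does not depend on the subsequence, which proves the
theorem.
\end{proof}

\section{Proof of the key theorem}\label{sec:key}

We work in $\Omega_\delta$ and usually drop $\delta$ from the notation.

\subsection{Two random walks}\label{sub:walks}

Let $\alpha=\sqrt2-1$. Join the two faces on either side of each edge, with
conductance $2\alpha$ if the edge is free and $1$ otherwise. At an inner face $u$,
put
\[
\Delta h(u)=\sum_{u'\sim u}c_{uu'}\bigl(h(u')-h(u)\bigr),\qquad
|\nabla h(u)|=\sum_{u'\sim u}|h(u')-h(u)|,
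\]
where $c_{uu'}$ is the conductance. The \emph{face walk} moves according to these
conductances until it reaches an outer face. Let $\omega_+(u)$ and $\omega_-(u)$
be the probabilities that, started at $u$, it ends on $[x,r]$ and on $[\ell,x]$.

The \emph{vertex walk} uses the edges of the domain, with conductance $1$, and
stops on the free arc. At the other vertices, each lattice edge missing from the
domain has conductance $2\alpha$, and choosing it kills the walk. Let
$\omega^*(v)$ be the probability that the walk started at $v$ is killed.

The exit laws of both walks converge to harmonic measure (Lemma~\ref{lem:hm}).
Therefore, locally uniformly,
\begin{equation}\label{eq:hm}
\omega_++\omega_-\ \text{ and }\ \omega^*\ \longrightarrow\ 1-\frac1\pi\im\psi,
\qquad
\omega_+-\omega_-\ \longrightarrow\ 1-\frac2\pi\im\log\sinh\frac\psi2 .
\end{equation}
For the last limit, note that $\arg\sinh(w/2)$ equals $0$, $\pi/2$ and $\pi$ on
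the three sides of the strip.

\subsection{Three ingredients}

For real $p,q$, a face $u$ carrying a spin, and a line $\Gamma$ for a vertex $v$
of $u$, define
\[
X(u,\Gamma)=p\,\E[\sigma_u\mu_\Gamma]+q\,\E^+[\sigma_u\mu_\Gamma].
\]
By \eqref{eq:flip}, a change of line multiplies both terms by the same sign. So
the square, which we write $X(u,v)^2$, does not depend on $\Gamma$.

\begin{prop}[Primitive of the square]\label{prop:H}
There is a unique function $H$ on the vertices and faces that vanishes on the
vertices and outer faces of the free arc and satisfies
\begin{equation}\label{eq:H}
H(u)-H(v)=X(u,v)^2
\end{equation}
for every other face $u$ and every vertex $v$ of $u$. Moreover:
\begin{enumerate}
\item[(a)] $H=(p+q)^2$ on the outer faces of $[x,r]$, and $H=(p-q)^2$ on those of
$[\ell,x]$;
\item[(b)] at every inner face, $\Delta H(u)\ge0$ and
$X(u,v)^2\le C|\nabla H(u)|$;
\item[(c)] if $(p,q)=(0,1)$, then $H\ge\omega^*$ on the vertices.
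\end{enumerate}
\end{prop}

Consider a lattice square inside the domain. Fix a line for its lower left corner
that otherwise avoids the square. For $v$ in the interior of the square, let
$\Gamma_v$ continue this line along the bottom side and then straight up to $v$.
Write $X_{\NE}(v)$ for $X(u,\Gamma_v)$, where $u$ is the face to the north-east
of $v$, and similarly for the other three faces.

\begin{prop}[Cauchy--Riemann equations]\label{prop:CR}
Away from the sides of the square,
\begin{equation}\label{eq:CR}
\begin{aligned}
\sqrt2\,X_{\NW}(v)&=X_{\NE}(v)+X_{\SW}(v+i\delta)=X_{\NE}(v-\delta)+X_{\SW}(v),\\
\sqrt2\,X_{\SE}(v)&=X_{\NE}(v)-X_{\SW}(v+\delta)=X_{\NE}(v-i\delta)-X_{\SW}(v).
\end{aligned}
\end{equation}
In particular, $X_{\NE}$ and $X_{\SW}$ are discrete harmonic.
\end{prop}

The main object of the proof is the gap between $H$ and the harmonic function
with the same boundary values:
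\[
P=(p+q)^2\omega_++(p-q)^2\omega_--H .
\]
Proposition~\ref{prop:H} and the maximum principle give $P\ge0$ on the faces, for
all $p$ and $q$.

\begin{prop}[A priori estimate]\label{prop:apriori}
Let $(p,q)$ be $(1,0)$ or $(0,1)$. For each compact set $K\subset\Omega$ and all
small $\delta$,
\[
\sum_{u\in K}\bigl(\delta^2P(u)+\delta\,|\nabla P(u)|\bigr)\le C_K .
\]
\end{prop}

\subsection{Convergence of the observable}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
\emph{Step 1: the discriminant.} Both $H$ and $P$ are quadratic forms in $(p,q)$.
Write $H=p^2H_{11}+2pqH_{12}+q^2H_{22}$, and similarly for $P$. Then
\[
P_{12}=\omega_+-\omega_--H_{12},\qquad P_{22}=\omega_++\omega_--H_{22}.
\]
If $v$ is a vertex of $u$, then $H_{22}(u)\ge H_{22}(v)\ge\omega^*(v)$. By
\eqref{eq:hm}, locally uniformly,
\[
0\le P_{22}(u)\le\omega_+(u)+\omega_-(u)-\omega^*(v)\longrightarrow0 .
\]
Since the form $P$ is nonnegative, $P_{12}^2\le P_{11}P_{22}$.
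Proposition~\ref{prop:apriori} now gives
\[
\delta^2\sum_KP_{12}^2\ \le\ \max_KP_{22}\cdot\delta^2\sum_KP_{11}\ \longrightarrow\ 0 .
\]
Thus, as functions on the faces and in $L^2_{\mathrm{loc}}(\Omega)$,
\begin{equation}\label{eq:limits}
H_{22}\longrightarrow1-\frac1\pi\im\psi,\qquad
H_{12}\longrightarrow1-\frac2\pi\im\log\sinh\frac\psi2 .
\end{equation}

\smallskip
\emph{Step 2: compactness.} Bounded discrete harmonic functions have increments
$O(\delta)$ on compact sets. So, for $(p,q)=(1,0)$ and $(0,1)$,
Propositions~\ref{prop:H}(b) and~\ref{prop:apriori} give
\[
\delta^2\sum_K\bigl(X/\sqrt\delta\,\bigr)^2\le C\delta\sum_K|\nabla H|\le C_K .
\]
Fix a square compactly contained in $\Omega$. There, $X_{\NE}/\sqrt\delta$ and
$X_{\SW}/\sqrt\delta$ are discrete harmonic and bounded in $L^2$. Hence they are
locally bounded and equicontinuous. By linearity in $(p,q)$, along a subsequence
and locally uniformly,
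\[
(X_{\NE}-iX_{\SW})/\sqrt\delta\longrightarrow Z:=pF+qF_+
\]
for all $p,q$, with $F$ and $F_+$ continuous. In particular,
$\Phi^2/\delta\to F^2$.

\smallskip
\emph{Step 3: differentiation.} By \eqref{eq:H} and \eqref{eq:CR}, the four faces
around a vertex satisfy
\[
\frac{H(\NE)-H(\SW)}\delta=\frac{X_{\NE}^2-X_{\SW}^2}\delta\to\re Z^2,\qquad
\frac{H(\SE)-H(\NW)}\delta=\frac{X_{\SE}^2-X_{\NW}^2}\delta\to\im Z^2 .
\]
These are difference quotients in the directions $1+i$ and $1-i$. For a
holomorphic function $h$, the derivatives of $\im h$ in these directions are the
real and imaginary parts of $(1-i)h'$. Take the coefficients of $q^2$ and of
$2pq$, and compare them with \eqref{eq:limits} in the sense of distributions. We
get
\[
F_+^2=\frac{i-1}\pi\,\psi',\qquad FF_+=\frac{i-1}\pi\,\psi'\coth\frac\psi2 .
\]
As $\psi'$ does not vanish, $F^2=(FF_+)^2/F_+^2$ is the stated limit, for every
subsequence and every square.
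\end{proof}

\section{The discrete identities}\label{sec:algebra}

Let $e=vv'$ be a non-free edge between the faces $u$ and $u'$, and let $\Gamma$
be a line for $v$. Then
$\mu_{\Gamma\oplus e}=\mu_\Gamma(\sqrt2\mp\sigma_u\sigma_{u'})$, so
\begin{equation}\label{eq:three}
X(u,\Gamma\oplus e)=\sqrt2\,X(u,\Gamma)\mp X(u',\Gamma),
\end{equation}
with the upper sign if $e\notin\Gamma$ and the lower sign otherwise. If $e$ is
free, then $X(u,\Gamma\oplus e)=X(u,\Gamma)$.

Put $Q(a,a')=a^2+a'^2-2\sqrt2\,aa'$. Then $Q(a,a)=-2\alpha a^2$, and whenever
$a_4=-a_0$,
\begin{equation}\label{eq:squares}
\sum_{k=0}^3Q(a_k,a_{k+1})=(\sqrt2a_1-a_0-a_2)^2+(\sqrt2a_3-a_2-a_4)^2\ge0 .
\end{equation}

\subsection{Proof of Proposition~\ref{prop:H}}

With $e$ as above, let $a=X(u,\Gamma)$ and $a'=X(u,\Gamma\oplus e)$. By
\eqref{eq:three}, $X(u',v)^2=(\sqrt2a-a')^2$. Symmetrically,
$X(u',v')^2=(\sqrt2a'-a)^2$. Hence
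\begin{equation}\label{eq:incr}
X(u',v)^2-X(u,v)^2=X(u',v')^2-X(u,v')^2=Q(a,a').
\end{equation}
So the increments \eqref{eq:H} add up to zero around each non-free edge. Since the
domain is simply connected, they define $H$ up to a constant. The two ends of a
free edge get the same value, because $a=a'$ there. We can therefore normalize
$H$ to vanish on the free arc.

(a) Two consecutive outer faces of the same fixed arc carry equal spins. So they
have the same $X$ at their common vertex, and the same $H$. At $r$ and at $\ell$
we may take $\Gamma=\emptyset$, which gives $X=p+q$ and $X=-p+q$.

(b) Let $e_0,\dots,e_3$ be the edges of $u$ in cyclic order, and let $\Gamma_0$
be a line for the first vertex of $e_0$. Put
$\Gamma_{k+1}=\Gamma_k\oplus e_k$ and $a_k=X(u,\Gamma_k)$. By \eqref{eq:flip},
$a_4=-a_0$.

The term of $\Delta H(u)$ across $e_k$ equals $Q(a_k,a_{k+1})$. For a non-free
edge this is \eqref{eq:incr}. For a free edge it holds because $a_{k+1}=a_k$ and
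$H(u)=a_k^2$. Thus $\Delta H(u)\ge0$ by \eqref{eq:squares}.

If all four terms vanish, then $a_{k+1}=(\sqrt2\pm1)a_k$ for each $k$. Together
with $a_4=-a_0$, this forces all $a_k$ to be zero. By homogeneity and
compactness, $\sum a_k^2\le C\sum|Q(a_k,a_{k+1})|\le C|\nabla H(u)|$.

(c) Let $(p,q)=(0,1)$, let $v$ be a vertex off the free arc, and let $\Gamma$ be a
simple path from that arc to $v$. Number the four lattice squares around $v$
cyclically as $u_0,\dots,u_3$, so that the last edge of $\Gamma$ separates $u_3$
from $u_0$. Squares outside the domain get the spin $+1$, like the outer faces.
Put $a_k=X(u_k,\Gamma)$ for $k\le3$, and $a_4=-a_0$.

Let $vv_k$ be the lattice edge between $u_k$ and the next square. If it belongs
to the domain, \eqref{eq:three} gives
\[
H(v)-H(v_k)=(\sqrt2a_k-a_{k+1})^2-a_k^2=Q(a_k,a_{k+1}).
\]
If it is missing, both squares are outside. Then $a_k=a_{k+1}$ and
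$a_k^2=1-H(v)$ by (a), so $2\alpha(H(v)-1)=Q(a_k,a_{k+1})$. By
\eqref{eq:squares}, $H$ is superharmonic for the vertex walk, if we give it the
value $1$ upon killing. It vanishes on the free arc, so $H\ge\omega^*$. \qed

\subsection{Proof of Proposition~\ref{prop:CR}}

Let $e=vv'$. If $e$ is vertical, then $\Gamma_v\oplus e=\Gamma_{v'}$. If $e$ is
horizontal, then $\Gamma_v\oplus e=\Gamma_{v'}\oplus\partial S$, where $S$ is the
column of faces of the square below $e$.

Apply \eqref{eq:three} to the face $\NW$ with the upward edge at $v$, and then
with the leftward edge. Neither edge is in $\Gamma_v$, and the face is not in
$S$. This gives the first line of \eqref{eq:CR}. Next apply it to the face $\SE$
with the rightward edge, for which the face is in $S$, and with the downward
edge, which is in $\Gamma_v$. This gives the second line.

In terms of forward and backward differences, \eqref{eq:CR} says that
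$\nabla_1^-X_{\NE}=-\nabla_2^+X_{\SW}$ and $\nabla_2^-X_{\NE}=\nabla_1^+X_{\SW}$.
Difference operators commute, so $\nabla_1^+\nabla_1^-+\nabla_2^+\nabla_2^-$
annihilates both functions. \qed

\section{The a priori estimate}\label{sec:apriori}

\begin{proof}[Proof of Proposition~\ref{prop:apriori}]
In both cases $P=\omega_++\omega_--H$. Let $G$ be the Green function of $-\Delta$,
vanishing on the outer faces. Then
\begin{equation}\label{eq:green}
P(w)=\sum_uG(u,w)\,\Delta H(u),\qquad\text{with }\Delta H\ge0 .
\end{equation}
Let $I$ be the set of free edges whose midpoints lie in
$\psi_\delta^{-1}(i\pi+[-1,1])$, and let $u_e$ be the inner face at $e\in I$. The
probability that the face walk from $u$ ends on $I$ is
$\omega_I(u)=2\alpha\sum_{e\in I}G(u,u_e)$.

\smallskip
\emph{Step 1: the mass of $\Delta H$.} By \eqref{eq:H}, $H(u_e)$ is a square and
so is nonnegative. Therefore
\begin{equation}\label{eq:flux}
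\sum_u\omega_I(u)\,\Delta H(u)=2\alpha\sum_{e\in I}P(u_e)
\le2\alpha\sum_{e\in I}(\omega_++\omega_-)(u_e).
\end{equation}
Let $h$ minimize the Dirichlet energy among the functions equal to $0$ on the
outer faces of $I$ and to $1$ on the fixed outer faces. The maximum principle
gives $\omega_++\omega_-\le h$. So \eqref{eq:flux} is at most the current
$2\alpha\sum_Ih(u_e)$, which equals the energy of $h$.

By \eqref{eq:beurling}, the graph distance $d$ between $I$ and the fixed outer
faces is at least $c/\delta$. Take as a competitor the graph distance to $I$,
divided by $d$ and truncated at $1$. It has $O(\delta^{-2})$ increments, each of
size $O(\delta)$. Thus \eqref{eq:flux} is bounded by a constant.

\smallskip
\emph{Step 2: from the mass to $P$.} Let $K'\subset\Omega$ be a compact
neighborhood of $K$, and put
\[
T(u)=\sum_{w\in K}\bigl(\delta^2G(u,w)+\delta\,|\nabla_wG(u,w)|\bigr).
\]
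Let $\mathsf a$ be the potential kernel of the lattice, normalized so that
$\mathsf a(z)=\frac1{2\pi}\log|z|+O(\delta^2/|z|^2)$ for $z\neq0$
\cite[Section 4.4]{LL}. For $u\in K'$, the function
$w\mapsto G(u,w)+\mathsf a(w-u)$ is harmonic at the inner faces with no outer
neighbor. It is bounded at the other inner faces, because there $2\alpha G(u,w)$
is at most an exit probability. So it is bounded everywhere, and its increments
on $K$ are $O(\delta)$. It follows that
\[
T(u)\le C\delta^2\sum_{w\in K}\frac1{|u-w|+\delta}\le C\qquad\text{for }u\in K' .
\]
Outside $K'$, the function $T$ is a sum of absolute values of harmonic functions,
hence subharmonic. It vanishes on the outer faces, and $\omega_I\ge c$ on $K'$ by
Lemma~\ref{lem:hm}. The maximum principle gives $T\le C\omega_I$ everywhere. By
\eqref{eq:green} and Step 1,
\[
\sum_K\bigl(\delta^2P+\delta|\nabla P|\bigr)\le\sum_uT(u)\,\Delta H(u)
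\le C\sum_u\omega_I(u)\,\Delta H(u)\le C_K .\qedhere
\]
\end{proof}

\appendix

\section{Conformal maps and harmonic measure}

The first lemma is Rad\'o's theorem when $\partial D$ is simple
\cite[Chapter 2]{Pom}. We prove it in order to cover the general case.

\begin{lem}\label{lem:rado}
If Jordan domains $D_\delta$ approximate $D$, then their conformal
parametrizations, normalized at the three marked points, converge uniformly.
\end{lem}

\begin{proof}
Parametrize by the unit disc, and first normalize $\varphi_\delta$ and $\varphi$
at a common interior point. By winding numbers, each compact subset of $D$
eventually lies in $D_\delta$. Each point of $\partial D$ is a limit of points of
$\partial D_\delta$. The kernel theorem thus gives $\varphi_\delta\to\varphi$
locally uniformly.

By assumption, there are increasing homeomorphisms $m_\delta$ of the circle,
matching the marked points, such that $\varphi_\delta-\varphi\circ m_\delta\to0$
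uniformly on the circle. Let $m$ be a pointwise subsequential limit of these
monotone maps. Poisson's formula gives $\varphi\circ m=\varphi$ almost everywhere,
hence at each continuity point of $m$.

Suppose that $m$ moves a continuity point. Since $\varphi$ is constant on no arc,
there are continuity points $\zeta_1,\zeta_2$ near it with
$\varphi(\zeta_1)\neq\varphi(\zeta_2)$. By monotonicity, the two chords
$[\zeta_j,m(\zeta_j)]$ cross. Their images under $\varphi$ are Jordan curves that
meet exactly once, transversally, which is impossible. So $m$ is the identity,
and $m_\delta$ converges to it uniformly. Hence $\varphi_\delta\to\varphi$
uniformly, and the preimages of the marked points converge. The latter allows us
to change the normalization.
\end{proof}

\begin{lem}\label{lem:stable}
Let $U_\delta\to\Omega$ in the Carath\'eodory sense, and let
$\Omega_\delta\subset U_\delta$ be marked simply connected polygonal domains,
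possibly with slits. Suppose that every point on each of the three arcs of
$\Omega_\delta$ is joined in $U_\delta$ to the corresponding arc of $U_\delta$ by
a path of diameter $O(\delta)$. Then $\Omega_\delta\to\Omega$ in the
Carath\'eodory sense.
\end{lem}

\begin{proof}
Map $U_\delta$ to the disc. By \eqref{eq:beurling}, the three arcs of the image of
$\Omega_\delta$ lie within $o(1)$ of the three corresponding arcs of the circle.
So these images exhaust the disc, and the harmonic measures of their arcs converge
to those of the circular arcs. These harmonic measures determine the strip map.
\end{proof}

\begin{lem}\label{lem:hm}
Let discrete domains $\Omega_\delta$ converge to $\Omega$ in the Carath\'eodory
sense, and let $\phi=\lim\phi_\delta$. Start either walk of
Section~\ref{sub:walks} at $z_\delta\to z\in\Omega$, and let
$y_\delta\in\partial\Omega_\delta$ be the edge midpoint or vertex where it ends.
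Then the law of $\phi_\delta(y_\delta)$ converges to the harmonic measure of the
disc seen from $\phi(z)$.
\end{lem}

\begin{proof}
Fix $k\ge1$ and a small $\eta>0$. Until it comes within $\eta$ of the boundary,
the walk is a simple random walk and makes $O(\delta^{-2})$ steps on average. By
Taylor's formula, each step changes the mean of the bounded holomorphic function
$\phi_\delta^k$ by $O(\delta^4\eta^{-4})$.

From a face with an outer neighbor, or from a boundary vertex, the walk ends
within three steps with probability at least $c$. (A lattice polygon has no three
consecutive reflex corners.) A simple random walk surrounds the center of a
dyadic annulus before crossing it with probability at least $c$. So our walk ends
with probability at least $c$ in each dyadic annulus around the nearest boundary
point. With probability $1-O(\eta^c)$, the rest of its path thus has diameter
$O(\sqrt\eta)$, and by \eqref{eq:beurling} its image has diameter
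$O(\eta^{1/4})$.

Letting $\delta\to0$ and then $\eta\to0$, the mean of $\phi_\delta(y_\delta)^k$
tends to $\phi(z)^k$. These are the Fourier coefficients of harmonic measure.
\end{proof}

\section{Proof of precompactness}\label{app:tight}

We use the following two results.
\begin{itemize}
\item \cite[Theorem 1.5 and Corollary 1.7]{KS}. Consider random simple curves with
a target, a stopping time, the slit domain $U$ at that time, and an annulus $A$
with radii $\rho<R$ whose inner circle meets $\partial U$. A crossing of $A$ is
\emph{unforced} if it lies in a component of $A\cap U$ that does not separate the
tip from the target. Suppose that for some $C$, whenever $R\ge C\rho$, the
conditional probability of a later unforced crossing is less than $\frac12$. Then
the conclusion of Proposition~\ref{prop:tight} holds.
\item \cite[Theorem 1]{DHN}. In the critical FK-Ising model on a rectangle of
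bounded aspect ratio, crossing probabilities are bounded away from $0$ and $1$,
uniformly in the size and in the boundary conditions.
\end{itemize}

\begin{proof}[Proof of Proposition~\ref{prop:tight}]
Consider first the Ising model on an annulus with $+$ boundary conditions. If the
ratio of the radii is a fixed large number, then with probability at least $c$
its FK representation has an open circuit between two dual circuits. That circuit
receives the spin $-1$ with probability $\frac12$. Using many concentric annuli
and monotonicity, we obtain:
\begin{itemize}
\item[$(*)$] for $\rho\ge\delta$, the probability that a chain of $+$ faces,
consecutive ones sharing a vertex, crosses the annulus tends to $0$ uniformly as
$R/\rho\to\infty$.
\end{itemize}

Our curve comes within $\delta/100$ of $\partial U$ only near its tip and its
target, where crossings are forced. So, at the cost of increasing $C$, we may
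assume that $\rho\ge\delta$ and that $U=U_n$ for a step $n$. Since the domains are
bounded, we may also decrease $R$ so that $R\le\epsilon/8$.

The tip and $r_\delta$ divide $\partial U_n$ into a left and a right arc. Call a
component of $A\cap U_n$ \emph{one-sided} if, within $A$, it avoids one of these
arcs. Every unforced crossing lies in a one-sided component. We claim that, for
$R/\rho$ large, the curve crosses such a component before the end of the current
stage with conditional probability at most $\frac18$.

In the first stage, the curve cannot reach $A$ if $A$ is within $3\delta$ of the
free arc. So we may assume that no free edge is near $A$. Let $S$ be the union of
the components that avoid the right arc. At distance more than $3\delta$ from
$\partial A$, each neighbor of an uninspected face of $S$ is another such face or
has the known spin $-1$. By monotonicity, the spins of these faces are dominated
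by the $+$ model in a slightly smaller annulus. A crossing of $S$ by the curve has
a chain of $+$ faces on its right, so $(*)$ applies. The components that avoid the
left arc are treated by exchanging the signs. This proves the claim.

Finally, split $A$ into three concentric annuli of equal ratio. An unforced
crossing must enter and cross the middle one inside a one-sided component of $A$.
If such an entry occurs during the current stage, the curve has by then crossed a
one-sided component of the inner or the outer annulus. Otherwise these middle
components are untouched, and still one-sided, when the second stage begins. By
the claim, the total probability is at most $\frac38$.
\end{proof}

\section{The end of an initial segment}

\begin{lem}\label{lem:entry}
Let $0<\epsilon<\dist(b,[r,\ell])$. Almost surely, dipolar SLE$(3)$ enters the
open $\epsilon$-neighborhood of $[r,\ell]$ immediately after it first touches the
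closed one.
\end{lem}

\begin{proof}
Let $y\in D$ be the point of first contact. Let $L$ be a short initial piece of
the open segment from $y$ to a nearest point of $[r,\ell]$. It lies in the open
neighborhood, and each $z\in L$ is at distance exactly $|z-y|$ from the boundary
of the slit domain. By Koebe's theorem, the hyperbolic distance between
$z,z'\in L$ is comparable to $\bigl|\log(|z-y|/|z'-y|)\bigr|$. So $L$ is a
quasigeodesic and stays at bounded distance from a geodesic. Its image under the
strip map of the slit domain therefore tends to $0$ within a sector
$\theta<\arg w<\pi-\theta$.

By the strong Markov property, the image of the rest of the curve is a new dipolar
SLE$(3)$. Chordal SLE$(3)$ visits both sides of this sector at arbitrarily small
times, by scale invariance and Blumenthal's zero-one law. By absolute continuity,
so does the dipolar curve. Hence it meets $L$ at arbitrarily small times.
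\end{proof}

\end{document}
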